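\documentclass[]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the severe ill-posedness\\ of Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaifari and Grohs showed that the sum and the difference of two Gaussians centered at $\pm a$ have Gabor transform magnitudes whose $W^{1,2}$-distance is $O(e^{-ka^2})$ for every $k<\pi/2$. As a consequence, the stability constant of Gabor phase retrieval can grow exponentially in the square of the dimension.

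We derive this theorem from one elementary fact: the function $|\cosh w|-|\sinh w|$ and its gradient are bounded on $\C$. The proof has no case distinctions and gives explicit constants. We also show that the exact order of the distance is $a^{1/2}e^{-\pi a^2/2}$, so that the constant in the theorem must depend on $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In phase retrieval, a signal has to be recovered from the absolute values of linear measurements. For frames of infinite-dimensional spaces, the recovery is never uniformly stable. Cahill, Casazza and Daubechies \cite{ccd} proved this for discrete frames, and Alaifari and Grohs \cite{ag17} extended it to continuous ones. It is therefore natural to ask how fast stability is lost along a growing sequence of finite-dimensional subspaces.

We consider this question for the Gabor transform
$$
V_\ph f(x,y):=\int_\R f(t)\,\ph(t-x)\,e^{-2\pi i ty}\,dt,\qquad \ph(t):=e^{-\pi t^2}.
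$$
Since $|V_\ph f|$ does not see a constant phase factor, signals are compared by $\dist(f,g):=\inf_{|\tau|=1}\|f-\tau g\|_{L^2(\R)}$. The \emph{stability constant} $c(\Hil)$ of a subspace $\Hil\subset L^2(\R)$ is the infimum of all $c$ such that
$$
\dist(f,g)\le c\,\big\||V_\ph f|-|V_\ph g|\big\|_{L^2(\R^2)}\qquad\text{for all } f,g\in\Hil .
$$
Positive results often measure the data in a stronger norm, such as $\|F\|_{W^{1,2}}:=\|F\|_{L^2}+\|\nabla F\|_{L^2}$. They assume that $|V_\ph f|$ does not split into well separated pieces, or else allow one phase factor for each piece \cite{adgy,gr19,gr22}.

In the opposite direction, Alaifari and Grohs \cite{ag21} showed that two separated Gaussians cause an instability which is exponential in the square of their distance, even in the $W^{1,2}$-norm. In $L^2$ the mechanism is the inequality $\big||A+B|-|A-B|\big|\le2\min\{|A|,|B|\}$, which also underlies the role of almost disjoint pairs in \cite{fopt}. This inequality cannot be differentiated, and most of the proof in \cite{ag21} is spent on the gradient. More recently, Alaifari, Pineau, Taylor and Wellershoff \cite{aptw} found, for general windows and Sobolev norms, dense sets of signals at which local stability fails altogether. For the quantitative $W^{1,2}$-estimate, however, we know of no proof other than the original one. That proof differentiates both magnitudes explicitly, establishes six pointwise bounds, and integrates them in polar coordinates over two half disks and the exterior of a disk.

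\medskip
\textbf{Contributions.} This note answers two questions about the estimate of \cite{ag21}:
\begin{itemize}
\item Can it be proved without computing the derivatives of the magnitudes and without dividing the plane into regions?
\item What is the exact rate?
\end{itemize}
For the first, we factor out a Gaussian centered \emph{midway} between the two bumps, whereas \cite{ag21} factors out each bump in turn. The factor $e^{-\pi a^2/2}$ then appears in an identity, and what remains is a dilate of the fixed function $|\cosh|-|\sinh|$. A difference of squares shows that this function and its gradient are bounded. The same lemma, together with the fundamental theorem of calculus, answers the second question. The results of \cite{ag21} on regularization are not revisited.

The example is due to \cite{ag21}, and the tools are familiar. Writing a Gabor transform as a Gaussian times an entire function is the idea of the Bargmann transform \cite{groechenig}. The relation $|\nabla|\Phi||=|\Phi'|$ for holomorphic $\Phi$, of which we need only the easy inequality, is central to \cite{adgy,gr19,gr22}. Squared magnitudes are used to explain the instability informally in \cite[Section 1.2]{gr22}, and hyperbolic functions appear in the two-Gaussian counterexamples of \cite{aw} for sampled Gabor phase retrieval. No result from these works is assumed below.

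\medskip
\textbf{Outline.} Section \ref{sec:analysis} contains the example and the statements. Section \ref{sec:proof} is the complete proof of the main estimate. Section \ref{sec:sharp} is needed only for the exact rate.

\section{Analysis of the instability}\label{sec:analysis}

\subsection{The pair of signals}

Write $u_s(t):=\ph(t-s)$ for $s\in\R$. For $a>0$, set
$$
f_a^\pm:=u_{-a}\pm u_a,\qquad D_a:=|V_\ph f_a^+|-|V_\ph f_a^-| .
$$
The function $f_a^+$ is even and $f_a^-$ is odd, so the two are orthogonal. By the parallelogram law,
\begin{equation}\label{eq:dist}
\dist(f_a^+,f_a^-)=\big(\|f_a^+\|_{L^2}^2+\|f_a^-\|_{L^2}^2\big)^{1/2}=2\|\ph\|_{L^2}=2^{3/4}.
\end{equation}
For a fixed step $q>0$, the spaces $\Hil_n:=\operatorname{span}\{u_{jq}: j=-n,\dots,n\}$, $n\ge1$, are nested, have dimension $2n+1$, and contain $f_{nq}^\pm$.

\subsection{Severe ill-posedness}

While the signals stay a fixed distance apart, their measurements approach each other very quickly.

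\begin{proposition}\label{prop:main}
For all $a>0$,
\begin{equation}\label{eq:main}
\|D_a\|_{L^2(\R^2)}\le\sqrt2\,e^{-\pi a^2/2},\qquad
\|D_a\|_{W^{1,2}(\R^2)}\le(4+14a)\,e^{-\pi a^2/2}.
\end{equation}
In particular, for all $a>0$ and all $k\in(0,\pi/2)$,
\begin{equation}\label{eq:k}
\|D_a\|_{W^{1,2}(\R^2)}\le C_k\,e^{-ka^2},\qquad C_k:=4+\frac{7}{\sqrt{\pi/2-k}} .
\end{equation}
\end{proposition}
\begin{proof}
See Section \ref{sec:proof}.
\end{proof}

\begin{corollary}\label{cor:main}
For all $a>0$, $k\in(0,\pi/2)$ and $n\ge1$,
$$
\dist(f_a^+,f_a^-)\ge C_k^{-1}e^{ka^2}\,\|D_a\|_{W^{1,2}(\R^2)}
\qquad\text{and}\qquad
c(\Hil_n)\ge 2^{1/4}e^{\pi q^2n^2/2}.
$$
\end{corollary}
\begin{proof}
Compare (\ref{eq:dist}) with (\ref{eq:k}), and with the first bound in (\ref{eq:main}) for $a=nq$.
\end{proof}

These statements contain Proposition 3.1 and Corollary 3.2 of \cite{ag21}, subject to Remark \ref{rem:k}. They also improve the polynomial factors found there, which for large $a$ are of order $a$ in $L^2$ and $a^2$ in $W^{1,2}$.

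\subsection{The exact rate}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{proposition}\label{prop:sharp}
For $a\ge1$,
$$
\|D_a\|_{L^2(\R^2)}\asymp a^{-1/2}e^{-\pi a^2/2},\qquad
\|D_a\|_{W^{1,2}(\R^2)}\asymp a^{1/2}e^{-\pi a^2/2}.
$$
\end{proposition}
\begin{proof}
See Section \ref{sec:sharp}.
\end{proof}

\begin{remark}\label{rem:k}
In the arXiv version of \cite{ag21}, the constant in (\ref{eq:k}) is called uniform and is introduced before both $a$ and $k$. This has to be read as uniformity in $a$, which is what the proof there gives. With a constant independent of $k$ as well, the statement would be false: letting $k\uparrow\pi/2$ would give $\|D_a\|_{W^{1,2}}\lesssim e^{-\pi a^2/2}$, contrary to Proposition \ref{prop:sharp}. By (\ref{eq:dist}), the same applies to the first inequality of Corollary \ref{cor:main}. For the $L^2$-norm, (\ref{eq:main}) shows that one constant does work for all $k$, including $k=\pi/2$.
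\end{remark}

\section{Proof of Proposition \ref{prop:main}}\label{sec:proof}

Identify $(x,y)$ with $z=x+iy$, and let $G(z):=e^{-\pi|z|^2/2}$. The Gaussian integral $\int_\R e^{-2\pi t^2+2\pi t\zeta}\,dt=2^{-1/2}e^{\pi\zeta^2/2}$, with $\zeta=s+\bar z$, gives
$$
V_\ph u_s(x,y)=2^{-1/2}e^{-\pi(s^2+x^2)+\pi(s+\bar z)^2/2}
=2^{-1/2}e^{-\pi ixy}\,e^{-\pi s^2/2}\,G(z)\,e^{\pi s\bar z}.
$$
Only the last factor depends on the sign of $s$. Adding and subtracting the cases $s=\pm a$ and taking absolute values, we obtain
\begin{equation}\label{eq:identity}
D_a(z)=\sqrt2\,e^{-\pi a^2/2}\,G(z)\,h(\pi az),\qquad\text{where } h(w):=|\cosh w|-|\sinh w| .
\end{equation}

\subsection{A pointwise estimate}

The function $h$ is locally Lipschitz, and it is smooth off the discrete set of zeros of $\cosh$ and $\sinh$. Its weak gradient is thus its classical gradient off this set, and all gradient bounds are meant there.

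\begin{lemma}\label{lem:h}
We have $|h(w)|\le e^{-|\operatorname{Re}w|}\le1$ and $|\nabla h(w)|\le3e^{-|\operatorname{Re}w|}\le3$.
\end{lemma}
\begin{proof}
Let $S(w):=|\cosh w|+|\sinh w|$. Then
\begin{equation}\label{eq:hS}
h(w)S(w)=\cosh w\cosh\bar w-\sinh w\sinh\bar w=\cosh(w-\bar w)=\cos(2\operatorname{Im}w).
\end{equation}
Since $\cosh w\pm\sinh w=e^{\pm w}$, we have $S\ge e^{|\operatorname{Re}w|}$. The reverse triangle inequality gives $|\nabla|\Phi||\le|\Phi'|$ for holomorphic $\Phi$. As $\cosh$ and $\sinh$ are each other's derivatives, it follows that $|\nabla S|\le S$. Now (\ref{eq:hS}) and the quotient rule yield
\[
|h|\le\frac1S,\qquad |\nabla h|\le\frac2S+\frac{|\nabla S|}{S^2}\le\frac3S .\qedhere
\]
\end{proof}

\subsection{$L^2$- and $W^{1,2}$-estimates}

By (\ref{eq:identity}), Lemma \ref{lem:h} and the product rule,
$$
|D_a|\le\sqrt2\,e^{-\pi a^2/2}\,G,\qquad
|\nabla D_a|\le\sqrt2\,e^{-\pi a^2/2}\,\big(|\nabla G|+3\pi a\,G\big).
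$$
Since $\|G\|_{L^2}=1$, $\|\nabla G\|_{L^2}=\sqrt\pi$ and $\sqrt2\,(1+\sqrt\pi+3\pi a)\le4+14a$, taking norms proves (\ref{eq:main}). With $\delta:=\pi/2-k$, the inequality $e^{\delta a^2}\ge1+\delta a^2\ge2\sqrt\delta\,a$ shows that $4+14a\le C_k\,e^{\delta a^2}$, which proves (\ref{eq:k}). \qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

Let $a\ge1$ and $F(z):=G(z)h(\pi az)$. By (\ref{eq:identity}), it suffices to show that $\|F\|_{L^2}\asymp a^{-1/2}$ and $\|\nabla F\|_{L^2}\asymp a^{1/2}$.

For the upper bounds we keep the exponential factor in Lemma \ref{lem:h}. Since $G+|\nabla G|=(1+\pi|z|)G\lesssim e^{-y^2}$, we have $|F|\lesssim e^{-\pi a|x|-y^2}$ and $|\nabla F|\lesssim a\,e^{-\pi a|x|-y^2}$. Hence
\begin{equation}\label{eq:upper}
\|F\|_{L^2}\lesssim a^{-1/2},\qquad\|\nabla F\|_{L^2}\lesssim a^{1/2}.
\end{equation}

For the lower bounds we look at the line $x=0$. Integrating $\partial_x(F^2)$ over $x<0$ and over $x>0$ shows that $F(iy)^2\le\int_\R|F\,\partial_xF|(x+iy)\,dx$. For real $v$ we have $S(iv)=|\cos v|+|\sin v|\le\sqrt2$, so that $h(iv)^2\ge\frac12\cos^2(2v)$ by (\ref{eq:hS}). The Cauchy--Schwarz inequality therefore gives
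$$
\|F\|_{L^2}\,\|\nabla F\|_{L^2}\ge\int_\R F(iy)^2\,dy
\ge\frac12\int_\R e^{-\pi y^2}\cos^2(2\pi ay)\,dy
=\frac{1+e^{-4\pi a^2}}4\ge\frac14 .
$$
Inserting either bound from (\ref{eq:upper}) gives the required lower bound for the other factor. \qed

\end{document}
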